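\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\let\phi\varphi
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Test}{\mathrm{Test}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the Einstein tensor characterization\\
of non-collapsed $\RCD(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
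Honda and Zhu proved that a compact $\RCD(K,N)$ space is non-collapsed, up to a
constant factor in the measure, exactly when it satisfies a lower volume bound and its
approximate Einstein tensor is weakly asymptotically divergence free. We give a short
proof. It uses no convergence theorem for the heat kernel pull-back metrics, no
derivatives of the diagonal of the heat kernel, and no earlier characterization of
non-collapsed spaces. The method also shows that the volume bound is redundant.
\end{abstract}

\tableofcontents

\section{Introduction}

The Einstein tensor $G=\mathrm{Ric}-\frac12\mathrm{Scal}\,g$ of a closed Riemannian
manifold $(M^n,g)$ has zero divergence, and it can be read off from the heat kernel
$p$. Indeed, let $g_t$ be the pull-back of the flat metric of $L^2$ under the map
$x\mapsto p(x,\cdot,t)$. B\'erard--Besson--Gallot \cite{BBG} showed that, as
$t\to0^+$,
\begin{equation}
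 c(n)t^{(n+2)/2}g_t=g-\frac{2t}{3}G+O(t^2),\qquad c(n):=4(8\pi)^{n/2}.
\end{equation}

The tensors $g$ and $g_t$ still make sense on a compact $\RCD(K,N)$ space
$(X,\dist,\meas)$, where the Ricci curvature is at least $K$ and the dimension is at
most $N<\infty$ in a synthetic sense. Let $n$ be the essential dimension.
Ambrosio--Honda--Portegies--Tewodrose \cite{AHPT} proved that, under the volume bound
\begin{equation}\label{eq:lower}
 \inf_{x\in X,\ 0<r<1}\frac{\meas(B_r(x))}{r^n}>0,
\end{equation}
the tensors $c(n)t^{(n+2)/2}g_t$ converge in $L^2$ to $\rho g$, where
$\rho=\di\haus^n/\di\meas$. Honda--Zhu \cite{HZ} studied the next order through
\begin{equation}\label{eq:E}
 E_t(\omega):=\int_X\left\langle\frac{c(n)t^{(n+2)/2}g_t-\rho g}{t},
 \nabla\omega\right\rangle\di\meas .
\end{equation}
The quotient in \eqref{eq:E} is their \emph{approximate Einstein tensor}, and
$E_t(\omega)$ tests its divergence against a $1$-form $\omega$ in the class
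\[
 \cD:=\{\omega\in D(\Delta_{H,1}):\ \Delta_{H,1}\omega\in D(\delta)\}.
\]
Here $\Delta_{H,1}$ is the Hodge Laplacian on $1$-forms and $\delta$ is the
codifferential. Our purpose is to give a short proof of their main result, which
detects the non-collapsed spaces of De Philippis--Gigli \cite{DG}.

\begin{theorem}[Honda--Zhu {\cite[Thm.~1.1]{HZ}}]\label{thm:main}
For a compact $\RCD(K,N)$ space $(X,\dist,\meas)$ of essential dimension $n$, the
following are equivalent.
\begin{enumerate}
\item[\rm(1)] The bound \eqref{eq:lower} holds, and $\lim_{t\to0^+}E_t(\omega)=0$ for
every $\omega\in\cD$.
\item[\rm(2)] The space is $\RCD(K,n)$, and
$\meas=\frac{\meas(X)}{\haus^n(X)}\haus^n$.
\end{enumerate}
\end{theorem}

Let us recall how this was proved. The divergence of $g_t$ is computed in \cite{HZ}
from Honda's formula for the Laplacian of $g_t$ \cite[Thm.~3.4]{Honda}, after showing
that $x\mapsto p(x,x,t)$ has a Laplacian in $H^{1,2}$. The implication from (2) to (1)
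then uses a theorem of Han \cite{Han}. For the converse, one finds that $\rho$ is
constant and applies \cite[Cor.~4.2]{Honda}: a compact $\RCD(K,N)$ space with
$\meas=\haus^n$ and \eqref{eq:lower} is $\RCD(K,n)$. That last step is the deep one,
since it depends on the convergence theorem of \cite{AHPT}. It has since been extended
by Brena--Gigli--Honda--Zhu \cite{BGHZ}, again through the convergence of $g_t$, by
Brena--Gennaioli \cite{BG} through metric currents, and by Ren \cite{Ren} through
blow-ups of Green kernels.

Our main observation is that Theorem \ref{thm:main} needs no result of this kind. Put
$\rho_t(x):=(8\pi t)^{n/2}p(x,x,2t)$, so that $\rho_t\to\rho$ almost everywhere. A
two-line computation with a single eigenfunction gives
\begin{equation}\label{eq:key}
 E_t(\omega)=\int_X\rho_t\,\delta\Delta_{H,1}\omega\di\meas
 -\frac1t\int_X\rho\,\tr\nabla\omega\di\meas\qquad(\omega\in\cD).
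\end{equation}
The two orders of $t$ in \eqref{eq:key} correspond to the two halves of (2). Vanishing
at order $t^0$ says that $\rho$ is constant. Vanishing at order $t^{-1}$ then says that
$\Delta=\tr\Hess$, and one pointwise inequality shows that this is equivalent to
$\RCD(K,n)$. So the trace identity, which is the hard part of the results just quoted,
is already contained in hypothesis (1).

The proof occupies subsections \ref{sub:key}--\ref{sub:proof}. Its inputs are the basic
calculus and structure theory of $\RCD$ spaces, and the size and limit of $p(x,x,t)$.
They are stated in Section \ref{sec:prelim} and subsection \ref{sub:calculus}, and the
earlier proof relies on all of them too.

The same method gives a stronger statement, which to our knowledge is new. Without
\eqref{eq:lower}, we define $\rho$ as the almost everywhere limit of
$\omega_nr^n/\meas(B_r(x))$ as $r\to0^+$, where $\omega_n$ is the volume of the unit
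ball of $\mathbb R^n$. This agrees with $\di\haus^n/\di\meas$ when \eqref{eq:lower}
holds.

\begin{theorem}[The volume bound is redundant]\label{thm:nobound}
Let $(X,\dist,\meas)$ be a compact $\RCD(K,N)$ space of essential dimension $n$.
Suppose that, for every $\omega\in\cD$, the integral \eqref{eq:E} converges absolutely
and tends to $0$ as $t\to0^+$. Then \eqref{eq:lower} and condition {\rm(2)} of Theorem
\ref{thm:main} hold.
\end{theorem}

Several ideas below come from earlier work. Formula \eqref{eq:key} and its combination
with the diagonal asymptotics of \cite{AHT} are due to \cite{HZ}, and the use of
eigenfunctions, including as a test for the constancy of $\rho$, goes back to
\cite{Honda}. The vanishing of the term of order $t^{-1}$ also appears in \cite{HZ},
where it serves only to pass to the limit. Our computation with one eigenfunction is
the classical virial identity. Lemma \ref{lem:shift} is a special case of Bakry's
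self-improvement argument \cite{Bakry}, as developed in \cite{Savare,Sturm18,Han}. The
equivalence of (a) and (b) in Proposition \ref{prop:trace} is known; see
\cite[Prop.~3.2]{Han} and \cite[Thm.~2.22]{BGHZ}. We prove all these steps in full.

\section{Heat kernel and volume density}\label{sec:prelim}

Throughout, $(X,\dist,\meas)$ is a compact $\RCD(K,N)$ space with $K\in\mathbb R$ and
$1\le N<\infty$. The measure has full support, and $X$ is not a point. As in \cite{HZ},
we use the definition by the weak Bochner inequality \cite{EKS}. Pointwise identities
hold $\meas$-almost everywhere.

\subsection{The essential dimension}

There is a unique integer $n\in[1,N]$ such that the set $\mathcal R_n$ of points with
unique measured tangent cone $\mathbb R^n$ has full measure \cite{BS}. The cotangent
module then has constant dimension $n$ \cite{GP}. We write $g$ for its scalar product
and $\tr T:=\langle T,g\rangle$, so that $\tr g=|g|^2=n$.

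By \cite[Thm.~4.1]{AHT}, there is a Borel set $\mathcal R_n^*\subset\mathcal R_n$ of
full measure on which
\begin{equation}\label{eq:rho}
 \rho(x):=\lim_{r\to0^+}\frac{\omega_nr^n}{\meas(B_r(x))}
\end{equation}
exists in $(0,\infty)$, and the restriction of $\haus^n$ to $\mathcal R_n^*$ is
$\rho\,\meas$. If the space is $\RCD(K,n)$, then \eqref{eq:lower} holds by the
Bishop--Gromov inequality \cite{Sturm06,EKS}.

\subsection{The heat kernel and the pull-back metrics}

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$, and
let $(\phi_i)$ be a corresponding orthonormal basis of $L^2$. The $\phi_i$ are
Lipschitz, $\phi_0$ is constant, and for $t>0$
\begin{equation}\label{eq:series}
 p(x,x,2t)=\sum_ie^{-2\lambda_it}\phi_i(x)^2,\qquad
 g_t=\sum_ie^{-2\lambda_it}\di\phi_i\otimes\di\phi_i .
\end{equation}
The first series converges uniformly. The second converges in $L^2$ and can be taken
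as the definition of $g_t$; see \cite[Prop.~4.7 and Appendix]{AHPT}. We also use the
bound \cite[Thm.~1.2]{JLZ} and the limit \cite[Sec.~3]{AHT}
\begin{align}
 \meas(B_{\sqrt t}(x))\,p(x,x,t)&\le C(K,N)&&(x\in X,\ 0<t\le1),\label{eq:upper}\\
 \lim_{t\to0^+}\meas(B_{\sqrt t}(x))\,p(x,x,t)&=\omega_n(4\pi)^{-n/2}
 &&(x\in\mathcal R_n).\label{eq:diag}
\end{align}

\begin{lemma}\label{lem:rho}
The functions $\rho_t(x)=(8\pi t)^{n/2}p(x,x,2t)$ converge to $\rho$ almost everywhere
as $t\to0^+$. If \eqref{eq:lower} holds, then they are uniformly bounded for $t<1/2$,
and $\haus^n=\rho\,\meas$.
\end{lemma}

\begin{proof}
With $r=\sqrt{2t}$ we have
\[
 \rho_t(x)=(4\pi)^{n/2}\cdot\frac{r^n}{\meas(B_r(x))}\cdot\meas(B_r(x))\,p(x,x,r^2).
\]
The limit follows from \eqref{eq:rho} and \eqref{eq:diag}, and the bound from
\eqref{eq:lower} and \eqref{eq:upper}. By the $5r$-covering lemma, \eqref{eq:lower}
also gives $\haus^n\ll\meas$. Hence $\haus^n(X\setminus\mathcal R_n^*)=0$ and
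$\haus^n=\rho\,\meas$.
\end{proof}

\section{The approximate Einstein tensor; proof of Theorem \ref{thm:main}}

\subsection{Second order calculus}\label{sub:calculus}

We list the rules that we need, referring to \cite[Ch.~3]{Gigli} and \cite{Savare}.

\smallskip\noindent\emph{Test functions.}
The Lipschitz functions $f\in D(\Delta)$ with $\Delta f\in H^{1,2}$ form an algebra
$\Test$, which contains every $\phi_i$. Each $f\in\Test$ has a Hessian $\Hess_f\in L^2$,
and $|\nabla f|^2\in H^{1,2}$ with $\di|\nabla f|^2=2\Hess_f(\nabla f,\cdot)$.

\smallskip\noindent\emph{The Hodge Laplacian.}
The operator $\delta$ is the adjoint of $\di:H^{1,2}\to L^2$. In particular
$\delta\di f=-\Delta f$, and $\int_X\delta\omega\di\meas=0$ for $\omega\in D(\delta)$.
The Hilbert space $H^{1,2}_H\subset D(\delta)$ is the closed span of the forms
$u\di f$, with $u,f\in\Test$, for the norm
\[
 \|\omega\|_{H^{1,2}_H}^2=\|\omega\|_{L^2}^2+\|\di\omega\|_{L^2}^2
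 +\|\delta\omega\|_{L^2}^2 .
\]
The Hodge Laplacian $\Delta_{H,1}$ is the self-adjoint operator associated with the
form $\|\di\omega\|_{L^2}^2+\|\delta\omega\|_{L^2}^2$ on $H^{1,2}_H$. For $f\in\Test$
we have $\di f\in D(\Delta_{H,1})$ and $\Delta_{H,1}\di f=-\di\Delta f$
\cite[Prop.~3.6.1]{Gigli}. Consequently
\begin{equation}\label{eq:eigenform}
 \di\phi_i\in\cD,\qquad\Delta_{H,1}\di\phi_i=\lambda_i\di\phi_i,\qquad
 \delta\Delta_{H,1}\di\phi_i=\lambda_i^2\phi_i .
\end{equation}

\smallskip\noindent\emph{The covariant derivative.}
The map $\nabla:H^{1,2}_H\to L^2$ is bounded \cite[Cor.~3.6.4]{Gigli}, and
$\nabla(u\di f)=\di u\otimes\di f+u\Hess_f$ for $u,f\in\Test$. The integration by parts
formula that defines $\nabla\omega$ \cite[Def.~3.4.1]{Gigli}, applied to
$\di f\otimes\di f$, reads
\begin{equation}\label{eq:defnabla}
 \int_X\langle\di f\otimes\di f,\nabla\omega\rangle\di\meas
 =-\int_X\Big\langle\Delta f\di f+\tfrac12\di|\nabla f|^2,\ \omega\Big\rangle\di\meas
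 \qquad(f\in\Test).
\end{equation}

\smallskip\noindent\emph{The Bochner inequality.}
For $f\in\Test$, the expression
$\mathbf\Gamma_2(f)=\frac12\Delta|\nabla f|^2-\langle\nabla f,\nabla\Delta f\rangle$ is
a finite measure with nonnegative singular part. Let $\gamma_2(f)$ be the density of
its absolutely continuous part, and $\gamma_2(\cdot,\cdot)$ the associated bilinear
form. For $N'\ge1$, our space is $\RCD(K,N')$ if and only if
\begin{equation}\label{eq:bochner}
 \gamma_2(f)\ge K|\nabla f|^2+\frac{(\Delta f)^2}{N'}\qquad\text{for all }f\in\Test;
\end{equation}
see \cite[Prop.~2.3]{Han}. Finally, let $F=\Phi(f_0,\dots,f_n)$ with $f_j\in\Test$ and
$\Phi$ a polynomial. Write $a_j=\partial_j\Phi$ and $b_{jk}=\partial_j\partial_k\Phi$,
evaluated at $(f_0,\dots,f_n)$, and put $B=\sum b_{jk}\di f_j\otimes\di f_k$. The chain
rule \cite[Prop.~3.3]{Savare}, \cite[Lem.~2.5]{Han} states that
\begin{equation}\label{eq:chain}
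\begin{gathered}
 \di F=\sum a_j\di f_j,\qquad\Delta F=\sum a_j\Delta f_j+\tr B,\\
 \gamma_2(F)=\sum a_ja_k\gamma_2(f_j,f_k)+2\sum a_j\langle\Hess_{f_j},B\rangle+|B|^2 .
\end{gathered}
\end{equation}

\subsection{The key formula}\label{sub:key}

\begin{lemma}\label{lem:key}
For $\omega\in\cD$ and $t>0$,
\[
 c(n)t^{n/2}\int_X\langle g_t,\nabla\omega\rangle\di\meas
 =\int_X\rho_t\,\delta\Delta_{H,1}\omega\di\meas .
\]
In particular \eqref{eq:key} holds whenever $\rho\tr\nabla\omega$ is integrable.
\end{lemma}

\begin{proof}
If $\Delta\phi=-\lambda\phi$, then $\phi^2\in\Test$ and
$\Delta(\phi^2)=2|\nabla\phi|^2-2\lambda\phi^2$. Therefore
\[
 \Delta\phi\di\phi+\tfrac12\di|\nabla\phi|^2=\tfrac14\di\Delta(\phi^2)
 =-\tfrac14\Delta_{H,1}\di(\phi^2).
\]
By \eqref{eq:defnabla} and the symmetry of $\Delta_{H,1}$,
\[
 \int_X\langle\di\phi\otimes\di\phi,\nabla\omega\rangle\di\meas
 =\frac14\int_X\langle\di(\phi^2),\Delta_{H,1}\omega\rangle\di\meas
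 =\frac14\int_X\phi^2\,\delta\Delta_{H,1}\omega\di\meas .
\]
Take $\phi=\phi_i$, multiply by $c(n)t^{n/2}e^{-2\lambda_it}$, and sum using
\eqref{eq:series}.
\end{proof}

Since all derivatives were moved onto $\omega$ before summing, no derivative of
$x\mapsto p(x,x,2t)$ has to be controlled.

\subsection{The trace of the Hessian and the dimension bound}

The next lemma is the Bochner inequality for a function whose Hessian has been shifted
by $sg$ at one point.

\begin{lemma}\label{lem:shift}
Let $f\in\Test$. At almost every point, for all $s\in\mathbb R$,
\begin{equation}\label{eq:shift}
 \gamma_2(f)+2s\tr\Hess_f+ns^2\ \ge\ K|\nabla f|^2+\frac{(\Delta f+ns)^2}{N}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_0=f$, and let $f_1,\dots,f_n$ be chosen among the $\phi_i$. Insert
\eqref{eq:chain} into \eqref{eq:bochner} for $F$, with $N'=N$. At almost every $x$ we
obtain a quadratic inequality in $a_j(x),b_{jk}(x)$ whose coefficients do not depend on
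$\Phi$. Outside one null set it holds for all $\Phi$ with rational coefficients. By
continuity, it then holds for all real $(a_j)$ and all symmetric $(b_{jk})$.

Suppose that the Gram matrix $Q=(\langle\nabla f_j,\nabla f_k\rangle)_{1\le j,k\le n}$
is invertible at $x$. Choose $a=(1,0,\dots,0)$, $b_{0k}=b_{k0}=0$ and
$(b_{jk})_{1\le j,k\le n}=sQ^{-1}$. Then $B=sg$, and the inequality is
\eqref{eq:shift}. The forms $\di\phi_i$ generate the cotangent module, which has
dimension $n$. So at almost every $x$, one of the countably many choices of
$f_1,\dots,f_n$ makes $Q$ invertible.
\end{proof}

\begin{proposition}\label{prop:trace}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $(X,\dist,\meas)$ is an $\RCD(K,n)$ space.
\item[\rm(b)] $\tr\Hess_f=\Delta f$ for every $f\in\Test$.
\item[\rm(c)] $\int_X\tr\nabla\omega\di\meas=0$ for every $\omega\in\cD$.
\end{enumerate}
\end{proposition}

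\begin{proof}
Under (a), we may take $N=n$ in \eqref{eq:shift}. The terms in $s^2$ cancel, so
$s(\tr\Hess_f-\Delta f)$ is bounded below as $s$ ranges over $\mathbb R$. This forces
(b). Under (b), the choice $s=-\Delta f/n$ turns \eqref{eq:shift} into
\eqref{eq:bochner} with $N'=n$, which is (a).

Next, the functional $\omega\mapsto\int_X\tr\nabla\omega\di\meas$ is continuous on
$H^{1,2}_H$, and for $u,f\in\Test$
\[
 \int_X\tr\nabla(u\di f)\di\meas=\int_Xu\,(\tr\Hess_f-\Delta f)\di\meas .
\]
Thus (b) holds if and only if the functional vanishes on $H^{1,2}_H$. This is
equivalent to (c), because $\cD$ is dense in $H^{1,2}_H$. Indeed, let
$\alpha\in H^{1,2}_H$ be orthogonal to $\cD$, and put
$\omega=(1+\Delta_{H,1})^{-1}\alpha$. Then
$\Delta_{H,1}\omega=\alpha-\omega\in D(\delta)$, so $\omega\in\cD$ and
$0=(\omega,\alpha)_{H^{1,2}_H}=\|\alpha\|_{L^2}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

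Condition (1) includes \eqref{eq:lower}, and (2) implies it by the Bishop--Gromov
inequality. We may therefore assume \eqref{eq:lower}. By Lemma \ref{lem:rho}, $\rho$ is
bounded and $\haus^n=\rho\,\meas$. So (2) says that $\rho$ is constant and the space is
$\RCD(K,n)$.

Lemmas \ref{lem:rho} and \ref{lem:key} and dominated convergence give, for
$\omega\in\cD$,
\[
 E_t(\omega)=\int_X\rho\,\delta\Delta_{H,1}\omega\di\meas
 -\frac1t\int_X\rho\tr\nabla\omega\di\meas+o(1)\qquad(t\to0^+).
\]
Hence (1) is equivalent to the two conditions
\begin{equation}\label{eq:two}
 \int_X\rho\,\delta\Delta_{H,1}\omega\di\meas=0\quad\text{and}\quad
 \int_X\rho\tr\nabla\omega\di\meas=0\qquad\text{for all }\omega\in\cD .
\end{equation}
The first holds if $\rho$ is constant. Conversely, by \eqref{eq:eigenform} it makes
$\rho$ orthogonal to $\phi_i$ for all $i\ge1$, and hence constant. When $\rho$ is a
constant, necessarily positive, the second condition is equivalent to $\RCD(K,n)$ by
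Proposition \ref{prop:trace}. Thus \eqref{eq:two} is equivalent to (2).\qed

\section{Removing the volume bound; proof of Theorem \ref{thm:nobound}}

This section is not needed for Theorem \ref{thm:main}. The idea is to replace dominated
convergence by Egorov's theorem, using the freedom to prescribe
$\delta\Delta_{H,1}\omega$.

Let $L^2_0$ be the space of $L^2$ functions of mean zero. For
$u=\sum_{i\ge1}c_i\phi_i\in L^2_0$, put
\[
 \eta_u:=\sum_{i\ge1}c_i\lambda_i^{-2}\di\phi_i .
\]
The forms $\di\phi_i$ are orthogonal in $L^2$ and in $H^{1,2}_H$, with squared norms
$\lambda_i$ and $\lambda_i+\lambda_i^2$ respectively. Hence $u\mapsto\eta_u$ is bounded
from $L^2_0$ to $H^{1,2}_H$. Since $\Delta_{H,1}$ and $\delta$ are closed,
\eqref{eq:eigenform} gives $\eta_u\in\cD$ and $\delta\Delta_{H,1}\eta_u=u$. By
hypothesis, $\ell(\omega):=\int_X\rho\tr\nabla\omega\di\meas$ is defined on $\cD$, so
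\eqref{eq:key} holds.

\smallskip\noindent\textbf{Step 1.} \emph{The density $\rho$ is constant.}
By Lemma \ref{lem:rho} and Egorov's theorem, there are Borel sets
$A_1\subset A_2\subset\cdots$ of positive measure, with $\meas(X\setminus A_k)\to0$,
on each of which $\rho$ is bounded and $\rho_{1/j}\to\rho$ uniformly. If $u\in L^2_0$
vanishes outside some $A_k$, then \eqref{eq:key} yields
\[
 E_{1/j}(\eta_u)=\int_X\rho u\di\meas-j\,\ell(\eta_u)+o(1)\qquad(j\to\infty).
\]
The left side tends to $0$, so $\ell(\eta_u)=0$ and $\int_X\rho u\di\meas=0$. The
latter shows that $\rho$ is constant on every $A_k$, and therefore on $X$.

\smallskip\noindent\textbf{Step 2.} \emph{The functional $\ell$ vanishes on $\cD$.}
Since $\rho$ is constant, $\ell$ is continuous for the $H^{1,2}_H$ norm. The functions
$u$ used in Step 1 are dense in $L^2_0$, so $\ell(\eta_u)=0$ for every $u\in L^2_0$.
Given $\omega\in\cD$, take $u=\delta\Delta_{H,1}\omega\in L^2_0$. Then \eqref{eq:key}
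gives
\[
 E_t(\omega)-E_t(\eta_u)=-\ell(\omega)/t .
\]
The left side tends to $0$, so $\ell(\omega)=0$.

\smallskip
By these two steps and Proposition \ref{prop:trace}, the space is $\RCD(K,n)$. The
Bishop--Gromov inequality gives \eqref{eq:lower}, and Lemma \ref{lem:rho} gives
$\haus^n=\rho\,\meas$ with $\rho$ constant.\qed

\end{document}
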